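\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Unimodular Relativity and the Sharp Limits of a Modified Divergence Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much of the dark matter problem can be solved by modifying the divergence law of the energy-momentum tensor in unimodular relativity. The law is left arbitrary. In the weak-field, low-velocity limit, it is found that a bound system can have a mass discrepancy $D$ and a velocity anisotropy $0\le\delta<1$ if and only if $D\delta<1$, and a local law is given that attains each such pair. Any rotation curve can be supported in a spherical swarm of clouds, but no law can make a cold disk rotate appreciably faster than the Newtonian speed. We also derive exact relations, valid in strong fields, that bound the gravitational mass in terms of the ordinary matter. It follows that no divergence law can replace dark matter in disk galaxies or in gravitational lenses.
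\end{abstract}

\maketitle

\section{\label{sec:introduction}Introduction}

General relativity (GR) is accurately confirmed in the solar system and in binary pulsars, but it does not describe galaxies if the matter that we see is the only matter that gravitates. Galaxies move too quickly within clusters \cite{zwicky}, gas orbits too quickly in the outer parts of spirals \cite{rubin}, and galaxies bend light more strongly than their stars and gas can explain \cite{brainerd}. In faint disks the measured acceleration exceeds the Newtonian value by a factor that reaches about ten \cite{mcgaugh}. These discrepancies are usually ascribed to dark matter, whose history is reviewed in Ref.~\cite{bertone}.

The best-known alternative is modified Newtonian dynamics \cite{milgrom}, whose relativistic versions \cite{bekenstein,skordis} introduce new fields. Bock \cite{bock} proposed a more economical route. Unimodular relativity \cite{anderson,weinberg} does not force the divergence of the energy-momentum tensor to vanish. With a particular modified law and an assumption about the scalar curvature, he obtained an acceleration proportional to the density gradient, and a flat rotation curve for one family of spherical density profiles. Modified laws have since been applied to dark energy \cite{josset,perez}, to particle trajectories \cite{bonder}, and to stars, which can then be heavier than in GR \cite{astorga}. It is now understood that every such law amounts to a variable cosmological term \cite{josset,idrissov}, and Visser \cite{visser} has made the related point that Rastall's theory \cite{rastall} is GR with a redefined source. These reformulations leave Bock's question open, because the variable term is a free function that both gravitates and exerts a force.

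In the following, we answer the question for all divergence laws at once. We first obtain exact formulas for the gravitational mass and the integrated curvature from which the law drops out. We then find the full range of mass discrepancies that a law can produce in the Newtonian limit, without assuming symmetry or a steady state. Bock's flat rotation curve extends to every spherical density profile. For disks and for lensing the outcome is negative, so we do not obtain an alternative to dark matter, but show that this proposal cannot be repaired by another choice of law. Note that our main tool, the tensor virial theorem, is classical \cite{chandra,binney}, and that vertical equilibrium and virial arguments have been used against the magnetic support of rotation curves \cite{cuddeford,sanchez}. Lensing objections to additional forces appear in Refs.~\cite{beksanders,kinney}. We know of no earlier bounds that hold for an arbitrary divergence law.

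\section{\label{sec:fieldequations}Field Equations}

We use the signature $(-+++)$, take the Ricci tensor with the sign opposite to that of Ref.~\cite{bock}, and set $c=1$ in this section. Commas and semicolons denote partial and covariant derivatives. Since the measure $\sqrt{-g}$ is not varied, the field equations of unimodular relativity are trace-free:
\begin{equation}
\label{traceless}
R_{\mu\nu}-\frac14Rg_{\mu\nu}=\kappa\left(T_{\mu\nu}-\frac14Tg_{\mu\nu}\right),
\end{equation}
where $\kappa=8\pi G$ and $T_{\mu\nu}$ describes all of the ordinary matter. By a divergence law we mean any prescription for $T^{\mu\nu}{}_{;\nu}$ that supplements Eq.~(\ref{traceless}). It may be nonlocal or dissipative, it may involve the background measure, and it need not follow from an action. Our bounds use only Eq.~(\ref{traceless}), and therefore hold for every law.

We define a scalar $Q$ by $R+\kappa T=4(\Lambda_0+\kappa Q)$, where $\Lambda_0$ is a constant. Then Eq.~(\ref{traceless}) is equivalent to:
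\begin{equation}
\label{einstein}
G_{\mu\nu}+\Lambda_0g_{\mu\nu}=\kappa\left(T_{\mu\nu}-Qg_{\mu\nu}\right),
\end{equation}
and the Bianchi identity gives the known relation \cite{josset,bonder}:
\begin{equation}
\label{law}
T^{\nu}{}_{\mu;\nu}=Q_{,\mu}.
\end{equation}
In particular, $Q$ is constant in any connected vacuum region. We consider isolated systems, for which $T_{\mu\nu}$ vanishes outside a bounded region of space, and we choose $\Lambda_0$ so that $Q=0$ in the surrounding vacuum. Then $\Lambda_0$ is the usual cosmological constant, which we neglect. No restriction is placed on the sign or size of $Q$. It could imitate dark matter by adding to the mass in Eq.~(\ref{einstein}), or by pushing on the matter in Eq.~(\ref{law}). We examine these possibilities in turn.

Consider first a stationary system in an asymptotically flat space-time with spatial topology $\mathbb{R}^3$ and no horizon. We may set $\sqrt{-g}=1$ by replacing $x^1$ with $\int\sqrt{-g}\,dx^1$. The mass $M$ measured by distant orbits and light rays is given by Tolman's formula \cite{tolman}, which for the source in Eq.~(\ref{einstein}) reads:
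\begin{equation}
\label{tolman}
M=\int\left(-T^0{}_0+T^i{}_i-2Q\right)d^3x.
\end{equation}
The spatial components of Eq.~(\ref{law}) are:
\begin{equation}
\label{lawcoords}
T^j{}_{i,j}-\frac12T^{\alpha\beta}g_{\alpha\beta,i}=Q_{,i}.
\end{equation}
Multiplying by $x^i$ and integrating by parts we find:
\begin{equation}
\label{intQ}
3\int Q\,d^3x=\int\left(T^i{}_i+\frac12T^{\alpha\beta}x^ig_{\alpha\beta,i}\right)d^3x,
\end{equation}
and substituting this into Eq.~(\ref{tolman}) gives:
\begin{equation}
\label{mass}
M=\int\left(-T^0{}_0+\frac13T^i{}_i-\frac13T^{\alpha\beta}x^ig_{\alpha\beta,i}\right)d^3x.
\end{equation}
We see that $Q$ has disappeared and that the integrand vanishes outside the matter. Hence, if $|T^{\alpha\beta}x^ig_{\alpha\beta,i}|\le3\epsilon\,|T^0{}_0|$ within the matter, then:
\begin{equation}
\label{masserror}
\left|M-\int\left(-T^0{}_0+\frac13T^i{}_i\right)d^3x\right|\le\epsilon\int|T^0{}_0|\,d^3x.
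\end{equation}
For slow matter in a potential $\Phi$ we have $\epsilon\simeq\frac23\max|x^i\Phi_{,i}|$. This is of order $10^{-6}$ for the smoothed field of a galaxy, even when $\Phi$ is the potential inferred from the observed rotation. The mass of a galaxy is therefore that of its ordinary matter to about one part in a million.

Equation (\ref{masserror}) leaves room for a body with a strong field, in which a little matter might confine a large amount of vacuum energy. We can bound this effect as well when the field is static:
\begin{equation}
ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j,
\end{equation}
with $N>0$ and $N\to1$ at infinity. Let $D_i$, $dV$, $\mathcal R$ and $\mathcal G_{ij}$ be the derivative, volume element, scalar curvature and Einstein tensor of $\gamma_{ij}$, and put $B_{ij}=D_iD_jN/N$ and $B=B^i{}_i$. We write the energy density as $\rho$ and the stress as $p\gamma_{ij}+\pi_{ij}$, where $\pi_{ij}$ is trace-free. Equation (\ref{einstein}) becomes:
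\begin{align}
\label{static1}
\mathcal R&=2\kappa(\rho+Q),\\
\label{static2}
\mathcal G_{ij}-B_{ij}+B\gamma_{ij}&=\kappa\left[\pi_{ij}+(p-Q)\gamma_{ij}\right].
\end{align}
Since $\mathcal G^i{}_i=-\mathcal R/2$, the trace of Eq.~(\ref{static2}) gives $2B=\kappa(\rho+3p-2Q)$. Substituting this back removes $Q$:
\begin{equation}
\label{Qfree}
\mathcal G_{ij}-B_{ij}=\kappa\left[\pi_{ij}-\frac12(\rho+p)\gamma_{ij}\right].
\end{equation}
The two tensors on the left are orthogonal with the weight $N\,dV$:
\begin{equation}
\int\mathcal G^{ij}B_{ij}\,N\,dV=\int D_i\left(\mathcal G^{ij}D_jN\right)dV=0,
\end{equation}
because $D_i\mathcal G^{ij}=0$ and $\mathcal G^{ij}D_jN=O(r^{-5})$ at infinity. In a static space-time $R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}=4(\mathcal G_{ij}\mathcal G^{ij}+B_{ij}B^{ij})$. Thus, squaring Eq.~(\ref{Qfree}) and integrating yields:
\begin{align}
\label{curvature}
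&\int R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}N\,dV\nonumber\\
&\qquad=\kappa^2\int\left[3(\rho+p)^2+4\pi_{ij}\pi^{ij}\right]N\,dV.
\end{align}
This is the static form of the Gauss--Bonnet identity \cite{lanczos}. It shows that the integrated square of the curvature is the same functional of the matter for every law.

To convert Eq.~(\ref{curvature}) into a bound on the mass, let $\Omega$ be the region occupied by the matter together with any cavities that it encloses, and let $\mathcal V=\int_\Omega N\,dV$. Since $N=1-GM/r+\dots$ and $B=0$ outside $\Omega$, Gauss's theorem gives $4\pi GM=\int_\Omega BN\,dV$. The Cauchy--Schwarz inequality, together with $B^2\le3B_{ij}B^{ij}$ and Eq.~(\ref{curvature}), then gives:
\begin{equation}
\label{rms}
M^2\le\mathcal V\int\left[9(\rho+p)^2+12\pi_{ij}\pi^{ij}\right]N\,dV.
\end{equation}
This holds for any shape and any field strength, and it uses no energy condition. When $\pi_{ij}$ is negligible, it says that the mean density $M/\mathcal V$ is at most three times the root mean square of $\rho+p$. We do not claim that this factor is optimal.

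A sharp bound follows when $\gamma_{ij}=\psi^4\delta_{ij}$, which includes every spherical body. The trace of Eq.~(\ref{Qfree}) is $\mathcal R+2B=3\kappa(\rho+p)$. We have $\mathcal R=-8\psi^{-5}\nabla^2\psi$ and $\psi=1+GM/2r+\dots$, with the same $M$ as in $N$ \cite{beig}. Integration by parts gives:
\begin{align}
\int\mathcal R\,dV&=16\pi GM+8\int|\nabla\psi|^2d^3x,\\
\int B\,dV&=4\pi GM+\int|D\ln N|^2dV.
\end{align}
Combining these equations we obtain:
\begin{align}
\label{sharpmass}
M={}&\int(\rho+p)\,dV-\frac1{3\pi G}\int|\nabla\psi|^2d^3x\nonumber\\
&-\frac1{12\pi G}\int|D\ln N|^2dV.
\end{align}
Consequently, \emph{every static spherical body without a horizon satisfies $M\le\int(\rho+p)\,dV$, whatever the divergence law}. The two sides have ratio tending to one for weakly bound stars, so the constant cannot be lowered. This is the analogue of the negativity of binding energy in GR \cite{bizon}, and it applies in particular to the regular static stars of Ref.~\cite{astorga}.

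We turn to the force. Consider a perfect fluid in circular motion in a stationary, axisymmetric space-time, and let $(R,z)$ be coordinates in the meridional plane, so that $R$ now denotes a radius. The flow has no expansion and $\rho$ and $p$ are constant along it. Hence Eq.~(\ref{law}) reduces to:
\begin{equation}
\label{euler}
(\rho+p)a_\mu=(Q-p)_{,\mu},
\end{equation}
where $a_\mu=u_{\mu;\nu}u^\nu$ is the acceleration relative to free fall. We may compute $p-Q$ at the point $(R_0,0)$ by integrating to the exterior vacuum either radially or vertically. Equating the results gives:
\begin{equation}
\label{twopaths}
\int_{R_0}^\infty(\rho+p)a_R\Big|_{z=0}dR=\int_0^\infty(\rho+p)a_z\Big|_{R=R_0}dz.
\end{equation}
If gravity pulls toward the plane $z=0$, the fluid above it must be held up, so that $a_z\ge0$. The left side is then non-negative for every $R_0$. Rotation faster than a free orbit requires an inward push, $a_R<0$. Therefore, \emph{there is no radius within the disk beyond which the gas everywhere rotates faster than a free orbit}. The same argument applies to a disk immersed in a static atmosphere, where $a_\mu=(\ln N)_{,\mu}$. The second path then leaves the disk vertically and continues through the atmosphere to the disk's edge, and it suffices that $N$ does not decrease along this continuation.

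\section{\label{sec:newtonianlimit}Newtonian Limit}

We restore $c$ and let $c\to\infty$ in coordinates $(t,\mathbf x)$. We assume that the field is weak and the matter is slow. That is, the components $T^{00}=\rho$, $T^{0i}=\rho u^i$ and $T^{ij}=\Pi^{ij}$ have finite limits along with their derivatives, and the connection tends to the Newtonian one with $\Gamma^i_{00}=\Phi_{,i}$. Here $\rho$ is the mass density and $\Pi_{ij}=\rho\,\overline{v_iv_j}$, where the bar is an average over the local velocity distribution. Thus $\Pi_{ij}$ includes streaming, turbulent and thermal motions.

The size of $Q$ need not be assumed. The left side of Eq.~(\ref{law}) has a finite limit for $\mu=i$, and $Q$ vanishes outside the system, so $Q$ remains finite. It is therefore smaller than $\rho c^2$ by a factor of order $v^2/c^2$, and it drops out of the leading order of Eq.~(\ref{einstein}) and of the time component of Eq.~(\ref{law}). Mass is conserved, and we are left with:
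\begin{align}
\label{poisson}
\nabla^2\Phi&=4\pi G\rho,\\
\label{momentum}
\frac{\partial(\rho u_i)}{\partial t}+\Pi_{ij,j}&=-\rho\Phi_{,i}+Q_{,i}.
\end{align}
We see that the most general additional acceleration is $\nabla Q/\rho$. The density-gradient term of Ref.~\cite{bock} is the case:
\begin{equation}
\label{bocklaw}
Q=s^2\rho,\qquad s^2=\frac14(\alpha-1)c^2,
\end{equation}
where $\alpha$ is the constant introduced there.

Consider first a spherical shell of clouds around a central mass. Let the clouds move on circular orbits with speed $v(r)$, with all orbital planes equally populated. Then $\Pi_{ij}=\frac12\rho v^2(\delta_{ij}-x_ix_j/r^2)$ and $\Pi_{ij,j}=-\rho v^2x_i/r^2$, so that Eq.~(\ref{momentum}) is solved by:
\begin{equation}
\label{spherical}
Q(r)=\int_r^\infty\rho\left(v^2-r'\frac{d\Phi}{dr'}\right)\frac{dr'}{r'}.
\end{equation}
Hence any rotation curve can be combined with any spherical density profile. If $v=v_0$ is constant, $\Phi=-GM/r$, and $Q$ is required to have the form (\ref{bocklaw}), the derivative of Eq.~(\ref{spherical}) gives $\rho\propto r^{-\beta}\exp(-GM/s^2r)$ with $\beta=v_0^2/s^2$. This is the profile of Ref.~\cite{bock}. Note that these clouds move as quickly across any plane through the center as they do along either axis within it. This isotropy turns out to be essential.

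Now consider an arbitrary isolated system, with no symmetry and any time dependence. We assume only that it stays within a fixed ball with bounded density and velocities. Multiplying Eq.~(\ref{momentum}) by a vector field $\xi_i(\mathbf x)$ and integrating gives:
\begin{equation}
\label{virial}
\frac d{dt}\int\rho u_i\xi_i\,d^3x=\int\left(\Pi_{ij}\xi_{i,j}-\rho\xi_i\Phi_{,i}-Q\xi_{i,i}\right)d^3x.
\end{equation}
The left side averages to zero over long times. All integrals below are understood as time averages, taken along a sequence of times if necessary. We define:
\begin{align}
K_{ij}&=\int\Pi_{ij}\,d^3x,\\
\label{U}
U_{ij}&=\int\rho x_i\Phi_{,j}\,d^3x\nonumber\\
&=\frac G2\iint\rho\rho'\,\frac{(x_i-x_i')(x_j-x_j')}{|\mathbf x-\mathbf x'|^3}\,d^3x\,d^3x',
\end{align}
with traces $K$ and $U$. The second form of $U_{ij}$ follows from Eq.~(\ref{poisson}) by symmetrizing in $\mathbf x$ and $\mathbf x'$, and shows that $U_{ij}$ is positive definite. Taking $\xi_i$ linear in $\mathbf x$ we find:
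\begin{equation}
\label{tensorvirial}
K_{ij}-U_{ij}=\delta_{ij}\int Q\,d^3x.
\end{equation}
Let the $z$-axis be the direction in which $K_{zz}$ is least. The mass discrepancy and the velocity anisotropy are:
\begin{equation}
D=\frac KU,\qquad\delta=1-\frac{3K_{zz}}K.
\end{equation}
Thus $D$ is the factor by which the gravity of the ordinary matter falls short in the usual virial theorem. The anisotropy is zero for the spherical swarm and approaches one for a cold disk. Subtracting three times the $zz$ component of Eq.~(\ref{tensorvirial}) from its trace eliminates $Q$:
\begin{equation}
\label{main}
D\delta=1-\frac{3U_{zz}}U<1.
\end{equation}

This inequality is the only restriction on $D$ and $\delta$. To prove it, take any $D>0$ and $0\le\delta<1$ with $\tau\equiv D\delta<1$. We use the Maclaurin spheroids \cite{chandra}, which are homogeneous, rigidly rotating Newtonian equilibria with a pressure $P$ that vanishes at the surface. Along this sequence $3U_{zz}/U$ varies continuously from one at the sphere to zero in the flat limit. We choose the member with $3U_{zz}/U=1-\tau$. By Eq.~(\ref{tensorvirial}) with $Q=0$, it has $\int P\,d^3x=U_{zz}$, and its rotation contributes $U-3U_{zz}=\tau U$ to $K$. We now adopt the local, covariant law:
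\begin{equation}
\label{optimal}
T^\nu{}_{\mu;\nu}=q\,p_{,\mu},\qquad q=\frac{D-1}{D-\tau},
\end{equation}
so that $Q=qp$. Note that $q<1$ because $D>\tau$ and $\tau<1$. We keep the density and the rotation of the spheroid, and give it the pressure $p=P/(1-q)$. Since $p-Q=P$, Eq.~(\ref{momentum}) is satisfied. Furthermore:
\begin{equation}
K=\tau U+\frac{1-\tau}{1-q}\,U=DU,\qquad K-3K_{zz}=\tau U,
\end{equation}
so the discrepancy is $D$ and the anisotropy is $\tau/D=\delta$. We conclude that \emph{a bound system with mass discrepancy $D>0$ and anisotropy $0\le\delta<1$ exists for some divergence law if and only if $D\delta<1$}.

For a disk with mean square rotation speed $V^2$ and isotropic random motions of one-dimensional dispersion $\sigma$, we have $\delta=V^2/(V^2+3\sigma^2)$. Then Eq.~(\ref{main}) becomes:
\begin{equation}
\label{diskbound}
D<1+\frac{3\sigma^2}{V^2}.
\end{equation}
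Neutral hydrogen in disks has $\sigma\simeq10$ km/s \cite{tamburro}. A gas-dominated galaxy with $V=50$ km/s must therefore have $D<1.12$, whereas such galaxies show discrepancies of several or more \cite{mcgaugh}. For the particular law (\ref{bocklaw}), the $zz$ component of Eq.~(\ref{tensorvirial}) requires a mean square vertical speed greater than $s^2=v_0^2/\beta$. With $\beta$ of order one, as in Ref.~\cite{bock}, the vertical motion would be as fast as the rotation.

Equation (\ref{main}) is weighted by mass, so it might still allow fast rotation in the tenuous outer parts of a disk. To probe them we use cylindrical coordinates $(R,\phi,z)$ and the vector fields:
\begin{equation}
\boldsymbol\xi=R^k\big(x,\;y,\;-(k+2)z\big),\qquad k=0,2,4,\dots
\end{equation}
These are divergence-free, so $Q$ drops out of Eq.~(\ref{virial}). Let $\langle\,\cdot\,\rangle_k$ be the average over time, position and velocity with the weight $\rho R^k$, and let $v_N^2=R\Phi_{,R}$ be the square of the Newtonian circular speed. Then Eq.~(\ref{virial}) gives:
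\begin{align}
\label{moments}
&\Big\langle v_\phi^2+(k+1)v_R^2-(k+2)v_z^2-k(k+2)\frac zRv_Rv_z\Big\rangle_k\nonumber\\
&\qquad=\langle v_N^2\rangle_k-(k+2)\langle z\Phi_{,z}\rangle_k.
\end{align}
For an exponential disk the weight peaks at $k+1$ scale lengths, so the outer disk is reached by increasing $k$. Suppose that gravity pulls toward the plane, so that $z\Phi_{,z}\ge0$. This is true when a central mass dominates. It is also true whenever $\rho$ is even in $z$ and non-increasing in $|z|$, since convolution with $1/|\mathbf x|$ preserves these properties. Completing the square in $v_R$ we obtain:
\begin{equation}
\label{outer}
\langle v_\phi^2-v_N^2\rangle_k\le(k+2)\left\langle v_z^2\left[1+\frac{k^2(k+2)}{4(k+1)}\frac{z^2}{R^2}\right]\right\rangle_k.
\end{equation}
We see that \emph{the excess rotation is bounded by the vertical motion alone}, whatever the law and whatever the radial flows. For a thin disk with a vertical dispersion of $10$ km/s and $k=4$, the right side is about $(25\text{ km/s})^2$. If the motion consists of a rotation $V(R,z)$ and isotropic random velocities, the random terms in Eq.~(\ref{moments}) cancel, leaving:
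\begin{equation}
\langle V^2\rangle_k=\langle v_N^2\rangle_k-(k+2)\langle z\Phi_{,z}\rangle_k\le\langle v_N^2\rangle_k
\end{equation}
for every $k$. In this case there is no excess at all.

These bounds use only Eqs.~(\ref{poisson}) and (\ref{momentum}). They therefore also hold in any theory whose Newtonian limit adds an acceleration $-\nabla F(\rho)$, for which $Q=-\int_0^\rho\rho'\,dF(\rho')$. Eddington-inspired gravity \cite{banados} is an example. They do not apply to theories that change the trace-free part of the field equations at large distances, such as those of Refs.~\cite{bekenstein,skordis,barvinsky}, or to theories in which the measure field has its own kinetic energy.

Equation (\ref{main}) permits a large discrepancy in a nearly isotropic system such as a cluster, but here lensing provides a separate test. Since $Q$ is absent from the leading order of Eq.~(\ref{einstein}), the metric has its usual weak-field form:
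\begin{equation}
ds^2=-\left(1+\frac{2\Phi}{c^2}\right)c^2dt^2+\left(1-\frac{2\Phi}{c^2}\right)d\mathbf x^2,
\end{equation}
where $\Phi$ is generated by the ordinary matter alone. Null geodesics are deflected through the angle $(2/c^2)\int\nabla_\perp\Phi\,dl$, and the lensing mass equals the ordinary mass, in agreement with Eq.~(\ref{masserror}). The additional term in the equation of motion for massless particles in Ref.~\cite{bock} does not alter this conclusion. That term is parallel to the tangent vector, so it changes the parameter along a ray but not its path. A law that supplied a dynamical discrepancy $D$ would thus leave the dynamical mass larger than the lensing mass by the same factor, and the observed excess lensing \cite{brainerd} would remain unexplained.

Finally, Ref.~\cite{bock} also considered the anomalous acceleration of the Pioneer spacecraft. For a body surrounded by vacuum, $Q$ is constant outside the body, so the total additional force is:
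\begin{equation}
\int\nabla Q\,d^3x=\oint Q\,d\mathbf S=0.
\end{equation}
Such a body falls as it does in GR, as is expected whenever the exterior field satisfies Einstein's equations \cite{gralla}. The force on point particles in vacuum studied in Ref.~\cite{bonder} rests on a further assumption, which is stated there, and does not follow from Eq.~(\ref{traceless}). No divergence law can therefore accelerate a spacecraft or a star in empty space. This is consistent with the explanation of the Pioneer anomaly by thermal recoil \cite{turyshev}.

\end{document}
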